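\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}

\begin{document}

\title[Error bounds for the Legendre and allied functions]{A short proof of the error bounds for the inverse factorial expansions of the Legendre and allied functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes and Olde Daalhuis obtained inverse factorial expansions, with sharp error bounds, for the associated Legendre functions of large degree. Their proof rests on an earlier analysis of the remainder in the large-argument expansion of the modified Bessel function. We give a short, direct proof, with the same constants and for the same complex parameters and arguments. The general term of the expansions is a product of three Euler integrals, and Barnes' integral shows that the remainder is the same triple integral with a factor $1/(1+xT)$, $T>0$, inserted. The bounds follow on taking absolute values. The argument also covers the Ferrers functions, and it sharpens most of the bounds when the degree is not real.
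\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the associated Legendre functions $P_\nu^\mu(z)$, $Q_\nu^\mu(z)$ and the Ferrers functions $\mathsf{P}_\nu^\mu(\cos\zeta)$, $\mathsf{Q}_\nu^\mu(\cos\zeta)$ of large degree $\nu$. The principal result of Nemes and Olde Daalhuis \cite[Theorems 3.1 and 3.2]{NO} is a pair of inverse factorial expansions for $P_\nu^\mu$ and $Q_\nu^\mu$ with explicit error bounds. We prove it in full, together with its counterpart for the Ferrers functions \cite[Theorem 4.1]{NO}. The statements are in Sections \ref{SecLegendre} and \ref{SecFerrers}, and the proofs in Sections \ref{SecProof1} and \ref{SecProof2}. The factorial expansions of \cite{NO}, which are truncations of the Gauss series, are a separate matter and are not treated here.

The functions are normalised as in \cite[\S14.3]{DLMF}, and $\mathbf{F}$ is the regularised hypergeometric function. We write $z=\cosh\xi$, where $\xi$ lies in the half-strip
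\[
\mathcal{D}=\{\xi:\Re\xi>0,\ |\Im\xi|<\pi\},
\]
so that $z$ ranges over $\mathbb{C}\setminus(-\infty,1]$. On $\mathcal{D}$, $\sqrt{\sinh\xi}$ denotes the continuous branch that is positive for $\xi>0$. For $\Re(\nu\pm\mu+1)>0$, let
\[
G(x)=\Gamma(\nu+\mu+1)\Gamma(\nu-\mu+1)\,\mathbf{F}\!\left(\tfrac12+\mu,\tfrac12-\mu;\nu+\tfrac32;1-x\right),\qquad|\arg x|<\pi.
\]
Apart from standard properties of the gamma function, we use three classical identities.

(1) The function of the second kind is given by \cite[Eq.\ 3.2(44)]{HTF}
\begin{equation}\label{QG}
\e^{-\pi\im\mu}Q_\nu^\mu(\cosh\xi)=\sqrt{\frac{\pi}{2\sinh\xi}}\,\frac{\e^{-(\nu+\frac12)\xi}}{\Gamma(\nu-\mu+1)}\,G(\omega),\qquad
\omega=\frac{\e^{\xi}}{2\sinh\xi}=\frac{1}{1-\e^{-2\xi}}.
\end{equation}

(2) For $0<\zeta<\pi$, the values on the cut are \cite[Eqs.\ 14.23.1, 14.23.2 and 14.3.10]{DLMF}
\begin{equation}\label{cut}
\begin{split}
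P_\nu^\mu(\cos\zeta\pm\im0)&=\e^{\mp\frac\pi2\im\mu}\,\mathsf{P}_\nu^\mu(\cos\zeta),\\
\e^{-\pi\im\mu}Q_\nu^\mu(\cos\zeta\pm\im0)&=\e^{\pm\frac\pi2\im\mu}\left(\mathsf{Q}_\nu^\mu(\cos\zeta)\mp\tfrac{\pi\im}{2}\mathsf{P}_\nu^\mu(\cos\zeta)\right).
\end{split}
\end{equation}

(3) If $2\mu$ is not an odd integer, Barnes' integral \cite{Barnes}, \cite[Eq.\ 15.6.7]{DLMF} reads
\begin{equation}\label{Barnes}
G(x)=\frac{\cos(\pi\mu)}{\pi}\,\frac{1}{2\pi\im}\int_{-\im\infty}^{\im\infty}\Gamma\!\left(s+\tfrac12+\mu\right)\Gamma\!\left(s+\tfrac12-\mu\right)\Gamma\!\left(\nu+\tfrac12-s\right)\Gamma(-s)\,x^s\,\d s.
\end{equation}
The path has the poles of the first two gamma functions on its left and those of the last two on its right.

The following notation is used throughout:
\begin{gather*}
a_n(\mu)=\frac{\left(\frac12+\mu\right)_n\left(\frac12-\mu\right)_n}{(-2)^n\,n!},\qquad
c_n=a_n(\mu)\,\Gamma\!\left(\nu-n+\tfrac12\right),\qquad
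S_N(y)=\sum_{n=0}^{N-1}c_ny^n,\\
C(\xi,\mu)=\begin{cases}\sin(\pi\mu)&\text{if }\;\xi>0,\\ \pm\im\e^{\mp\pi\im\mu}&\text{if }\;0<\pm\Im\xi<\pi,\end{cases}
\qquad
\chi(p)=\frac{\sqrt\pi\,\Gamma\!\left(\frac p2+1\right)}{\Gamma\!\left(\frac p2+\frac12\right)}.
\end{gather*}
We call a non-negative integer $N$ \emph{admissible} if
\[
|\Re\mu|<N+\tfrac12\qquad\text{and}\qquad\Re\nu>N-\tfrac12.
\]
These conditions imply $\Re(\nu\pm\mu+1)>0$. For admissible $N$, we set
\[
E_N=\left|\frac{\cos(\pi\mu)}{\cos(\pi\Re\mu)}\,a_N(\Re\mu)\right|\Gamma\!\left(\Re\nu-N+\tfrac12\right),
\]
understood as a limit when $2\Re\mu$ is an odd integer. For real parameters, $E_N=|c_N|$.

\subsection*{Legendre functions for large $\nu$ and fixed $\mu$}
Let $\mu$ and $\Im\nu$ be bounded, and let $\xi\in\mathcal{D}$ satisfy $|\sinh\xi|\ge\eps>0$. Theorems \ref{thmP} and \ref{thmQ} show that, as $\Re\nu\to+\infty$,
\begin{align*}
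\Gamma(\nu-\mu+1)P_\nu^\mu(\cosh\xi)&\sim\frac{\e^{(\nu+\frac12)\xi}}{\sqrt{2\pi\sinh\xi}}\sum_{n=0}^\infty c_n\left(\frac{-\e^{-\xi}}{\sinh\xi}\right)^{n}
+\frac{C(\xi,\mu)\e^{-(\nu+\frac12)\xi}}{\sqrt{2\pi\sinh\xi}}\sum_{n=0}^\infty c_n\left(\frac{\e^{\xi}}{\sinh\xi}\right)^{n},\\
\Gamma(\nu-\mu+1)\e^{-\pi\im\mu}Q_\nu^\mu(\cosh\xi)&\sim\sqrt{\frac{\pi}{2\sinh\xi}}\,\e^{-(\nu+\frac12)\xi}\sum_{n=0}^\infty c_n\left(\frac{\e^{\xi}}{\sinh\xi}\right)^{n}.
\end{align*}
All three series are the expansion of $G$, taken at $\omega$ or at $1-\omega$. A single estimate for $G$ (Lemma \ref{lemma}) therefore yields every bound in this paper.

\subsection*{Earlier results}
For the Legendre and Gegenbauer polynomials, the expansions are classical \cite[Theorems 8.21.3, 8.21.4 and 8.21.10]{Szego}. The general expansions and their error bounds are due to Nemes and Olde Daalhuis \cite{NO}. They write $P_\nu^\mu$ and $Q_\nu^\mu$ as Laplace integrals of the modified Bessel functions $I_{-\mu}$ and $K_\mu$, express $I_{-\mu}$ through $K_\mu$, rotate the contours and continue analytically in $\xi$. The estimate itself is imported from Nemes \cite[Theorem 1.8 and Propositions B.1 and B.3]{Nemes17}, where the remainder of the expansion of $K_\mu$ is represented by an integral of a hypergeometric function against an incomplete gamma function. A related Stieltjes-type representation is due to Boyd \cite{Boyd}. Nemes \cite{Nemes24} later obtained different expansions for the Jacobi functions, again by way of Bessel functions.

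The proof below needs neither Bessel functions nor any previously known remainder estimate. Its devices are familiar ones. Displacing a Mellin--Barnes contour is standard \cite{PK}, and Karp and Prilepkina \cite{KP} use Mellin transforms to write hypergeometric functions as Stieltjes transforms. Bounding a remainder through a geometric series under a multiple integral goes back to Stieltjes' work on the Legendre polynomials \cite{Stieltjes}. Inequality \eqref{terminant}, which we prove in place, is from \cite[Appendix B]{Nemes17}. Our formula \eqref{remainder} is equivalent to the one obtained by inserting the case $\lambda=\frac12$ of \cite[Theorem 1.1]{Nemes17} into the remainder integrals of \cite{NO}. What we add is the observation that it can be read off from the general term by the duplication formula, and that the comparison between complex and real parameters then reduces to $|u^\mu|=u^{\Re\mu}$ for $u>0$.

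\section{Legendre functions for large $\nu$ and fixed $\mu$: error bounds}\label{SecLegendre}

The next two theorems are \cite[Theorems 3.1 and 3.2]{NO}.

\begin{theorem}\label{thmP}
For $\xi\in\mathcal{D}$ and admissible $N$ and $M$, we have
\begin{align*}
\Gamma(\nu-\mu+1)\sqrt{2\pi\sinh\xi}\,P_\nu^\mu(\cosh\xi)=\;&\e^{(\nu+\frac12)\xi}\left(S_N\!\left(\frac{-\e^{-\xi}}{\sinh\xi}\right)+R_N^{(P1)}\right)\\
&+C(\xi,\mu)\e^{-(\nu+\frac12)\xi}\left(S_M\!\left(\frac{\e^{\xi}}{\sinh\xi}\right)+R_M^{(P2)}\right),
\end{align*}
with
\begin{align*}
\bigl|R_N^{(P1)}\bigr|&\le E_N\left|\frac{\e^{-\xi}}{\sinh\xi}\right|^N\times
\begin{cases}1&\text{if }\;\Re(\e^{2\xi})\le1,\\
\min\left(|1-\e^{-2\xi}||\csc(2\Im\xi)|,\,1+\chi\!\left(N+\frac12\right)\right)&\text{if }\;\Re(\e^{2\xi})>1,\end{cases}\\
\bigl|R_M^{(P2)}\bigr|&\le E_M\left|\frac{\e^{\xi}}{\sinh\xi}\right|^M.
\end{align*}
If $\xi$, $\mu$ and $\nu$ are real, then $R_M^{(P2)}=\theta c_M(\e^\xi/\sinh\xi)^M$ for some $0<\theta<1$.
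\end{theorem}

\begin{theorem}\label{thmQ}
For $\xi\in\mathcal{D}$ and admissible $N$, we have
\[
\e^{-\pi\im\mu}Q_\nu^\mu(\cosh\xi)=\sqrt{\frac{\pi}{2\sinh\xi}}\,\frac{\e^{-(\nu+\frac12)\xi}}{\Gamma(\nu-\mu+1)}\left(S_N\!\left(\frac{\e^{\xi}}{\sinh\xi}\right)+R_N^{(Q)}\right),\qquad
\bigl|R_N^{(Q)}\bigr|\le E_N\left|\frac{\e^{\xi}}{\sinh\xi}\right|^N.
\]
If $\xi$, $\mu$ and $\nu$ are real, then $R_N^{(Q)}=\theta c_N(\e^\xi/\sinh\xi)^N$ for some $0<\theta<1$.
\end{theorem}

\section{Ferrers functions for large $\nu$ and fixed $\mu$: error bounds}\label{SecFerrers}

Put $\alpha_n=\left(\nu-n+\frac12\right)\zeta+\left(\mu+n-\frac12\right)\frac\pi2$. The following is \cite[Theorem 4.1]{NO}.

\begin{theorem}\label{thmF}
For $0<\zeta<\pi$ and admissible $N$, we have
\begin{align*}
\Gamma(\nu-\mu+1)\,\mathsf{P}_\nu^\mu(\cos\zeta)&=\sqrt{\frac{2}{\pi\sin\zeta}}\left(\sum_{n=0}^{N-1}c_n\frac{\cos\alpha_n}{\sin^n\zeta}+R_N^{(\mathsf{P})}\right),\\
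\Gamma(\nu-\mu+1)\,\mathsf{Q}_\nu^\mu(\cos\zeta)&=-\sqrt{\frac{\pi}{2\sin\zeta}}\left(\sum_{n=0}^{N-1}c_n\frac{\sin\alpha_n}{\sin^n\zeta}+R_N^{(\mathsf{Q})}\right),
\end{align*}
and each remainder has modulus at most $E_N\cosh(\Im\alpha_N)/\sin^N\zeta$. If $N+1$ is admissible as well, then
\[
\bigl|R_N^{(\mathsf{P})}\bigr|\le E_N\frac{|\cos\alpha_N|}{\sin^N\zeta}+E_{N+1}\frac{|\sin\alpha_N|}{\sin^{N+1}\zeta},\qquad
\bigl|R_N^{(\mathsf{Q})}\bigr|\le E_N\frac{|\sin\alpha_N|}{\sin^N\zeta}+E_{N+1}\frac{|\cos\alpha_N|}{\sin^{N+1}\zeta}.
\]
\end{theorem}

The bounds for the Gegenbauer function in \cite[Corollaries 5.1 and 5.2]{NO} are Theorems \ref{thmP} and \ref{thmF} with $(\mu,\nu)$ replaced by $\left(\frac12-\lambda,\nu+\lambda-\frac12\right)$.

\section{Proof of Theorems \ref{thmP} and \ref{thmQ}}\label{SecProof1}

Define $R_N(x)=G(x)-S_N(2x)$.

\begin{lemma}\label{lemma}
If $N$ is admissible and $|\arg x|<\pi$, then
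\[
|R_N(x)|\le E_N|2x|^N\times\begin{cases}1&\text{if }\;\Re x\ge0,\\ \min\left(|x/\Im x|,\,1+\chi\!\left(N+\frac12\right)\right)&\text{if }\;\Re x<0.\end{cases}
\]
If $x$, $\mu$ and $\nu$ are real, then $R_N(x)=\theta c_N(2x)^N$ for some $0<\theta<1$.
\end{lemma}

\begin{proof}
Let
\[
g_{\mu,\nu}(s)=\frac{\Gamma\!\left(s+\frac12+\mu\right)\Gamma\!\left(s+\frac12-\mu\right)\Gamma\!\left(\nu+\frac12-s\right)}{\Gamma(s+1)}.
\]
By the reflection formula,
\begin{equation}\label{cE}
2^nc_n=(-1)^n\frac{\cos(\pi\mu)}{\pi}g_{\mu,\nu}(n),\qquad 2^NE_N=\frac{|\cos(\pi\mu)|}{\pi}g_{\Re\mu,\Re\nu}(N).
\end{equation}
By the duplication formula,
\[
g_{\mu,\nu}(s)=\frac{4^s}{\sqrt\pi}\,B\!\left(s+\tfrac12+\mu,s+\tfrac12-\mu\right)\Gamma\!\left(s+\tfrac12\right)\Gamma\!\left(\nu+\tfrac12-s\right).
\]
We write the beta function and the two gamma functions as Euler integrals over $0<u<1$, $t>0$ and $v>0$, respectively. With
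\[
T=\frac{4u(1-u)t}{v},\qquad
\d m=\frac{1}{\sqrt\pi}\,u^{\mu-\frac12}(1-u)^{-\mu-\frac12}\,t^{-\frac12}\e^{-t}\,v^{\nu-\frac12}\e^{-v}\,\d u\,\d t\,\d v,
\]
this gives
\begin{equation}\label{moments}
\int T^s\,\d m=g_{\mu,\nu}(s),\qquad\int|T^s|\,|\d m|=g_{\Re\mu,\Re\nu}(\Re s)\qquad\left(|\Re\mu|-\tfrac12<\Re s<\Re\nu+\tfrac12\right).
\end{equation}
Admissibility says exactly that $N$ lies in this strip. Fix a real $\sigma$ in the strip with $N-1<\sigma<N$.

Suppose first that $2\mu$ is not an odd integer. The integrand of \eqref{Barnes} is $-\pi g_{\mu,\nu}(s)x^s/\sin(\pi s)$, and by Stirling's formula it decays exponentially as $\Im s\to\pm\infty$ in any vertical strip. Move the path to the line $\Re s=\sigma$. The only poles crossed are $0,1,\ldots,N-1$, and by \eqref{cE} they contribute $S_N(2x)$. Hence
\[
R_N(x)=\frac{\cos(\pi\mu)}{\pi}\,\frac{\im}{2}\int_{\sigma-\im\infty}^{\sigma+\im\infty}\frac{g_{\mu,\nu}(s)x^s}{\sin(\pi s)}\,\d s.
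\]
Insert \eqref{moments} and integrate first in $s$. Fubini's theorem applies because $x^s/\sin(\pi s)$ is absolutely integrable on the line and $\int T^\sigma|\d m|$ is finite. The inner integral is
\[
\frac{\im}{2}\int_{\sigma-\im\infty}^{\sigma+\im\infty}\frac{y^s}{\sin(\pi s)}\,\d s=\frac{(-y)^N}{1+y},\qquad y=xT.
\]
(For $0<y<1$ the residues at $N,N+1,\ldots$ form a geometric series, and both sides are analytic for $|\arg y|<\pi$.) Therefore
\begin{equation}\label{remainder}
R_N(x)=\frac{\cos(\pi\mu)}{\pi}(-x)^N\int\frac{T^N}{1+xT}\,\d m.
\end{equation}
By continuity in $\mu$, this also holds when $2\mu$ is an odd integer.

Now delete the denominator $1+xT$ from \eqref{remainder}. By \eqref{cE} and \eqref{moments}, what is left is $c_N(2x)^N$, and it becomes $E_N|2x|^N$ when each factor and the measure are replaced by their absolute values. The factors $1$ and $|x/\Im x|$ thus follow from
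\[
|1+xT|\ge1\quad(\Re x\ge0),\qquad|1+xT|\ge|x|\,|\Im(1/x)|=|\Im x|/|x|.
\]
The assertion for real $x$, $\mu$ and $\nu$ follows because then $m$ is positive and $1+xT>1$.

For the remaining factor, let $x$ be non-real and integrate first in $t$. Put $p=N+\frac12$ and $w=v/(4u(1-u)x)$. Without the denominator the $t$-integral equals $\Gamma(p)$, so it suffices to show that
\begin{equation}\label{terminant}
\left|\int_0^\infty\frac{t^{p-1}\e^{-t}}{1+t/w}\,\d t\right|\le\Gamma(p)(1+\chi(p)).
\end{equation}
By conjugation, we may assume $\Im w>0$. Then $(1+t/w)^{-1}=1+\im t\int_0^\infty\e^{\im(w+t)r}\d r$, and the left-hand side of \eqref{terminant} is
\[
\Gamma(p)\left|1+\im p\int_0^\infty\frac{\e^{\im wr}\,\d r}{(1-\im r)^{p+1}}\right|
\le\Gamma(p)\left(1+p\int_0^\infty\frac{\d r}{(1+r^2)^{(p+1)/2}}\right)=\Gamma(p)(1+\chi(p)).\qedhere
\]
\end{proof}

For $\xi\in\mathcal{D}$ we have $|\e^{-2\xi}|<1$, so $\Re\omega>0$. Theorem \ref{thmQ} is therefore \eqref{QG} together with Lemma \ref{lemma} at $x=\omega$.

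To prove Theorem \ref{thmP}, we express $P_\nu^\mu$ through $G$. Let $\xi\to\pm\im\zeta$ in \eqref{QG}, where $0<\zeta<\pi$. Then $\sqrt{\sinh\xi}\to\e^{\pm\frac\pi4\im}\sqrt{\sin\zeta}$ and $\omega\to x_\pm=\frac12(1\mp\im\cot\zeta)$, and \eqref{cut} gives
\begin{equation}\label{FG}
\Gamma(\nu-\mu+1)\left(\tfrac\pi2\mathsf{P}_\nu^\mu(\cos\zeta)\pm\im\mathsf{Q}_\nu^\mu(\cos\zeta)\right)=\sqrt{\frac{\pi}{2\sin\zeta}}\,\e^{\mp\im\alpha_0}G(x_\pm).
\end{equation}
Add these two equations, note that $x_\mp=1-x_\pm$, and use the first line of \eqref{cut}. The result is the case $\xi=\pm\im\zeta$ of
\begin{equation}\label{PG}
\Gamma(\nu-\mu+1)\sqrt{2\pi\sinh\xi}\,P_\nu^\mu(\cosh\xi)=\e^{(\nu+\frac12)\xi}G(1-\omega)\pm\im\e^{\mp\pi\im\mu}\e^{-(\nu+\frac12)\xi}G(\omega).
\end{equation}
In the strip $0<\pm\Im\xi<\pi$, both $\omega$ and $1-\omega$ avoid $(-\infty,0]$, and $\cosh\xi$ avoids the singular points $1$ and $-1$ of Legendre's equation. Both sides of \eqref{PG} are thus analytic in this strip, the left-hand side by continuation from $\Re\xi>0$. Hence \eqref{PG} holds for every non-real $\xi\in\mathcal{D}$, with the sign of $\Im\xi$.

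We take $R_M^{(P2)}=R_M(\omega)$, which has been dealt with in Theorem \ref{thmQ}. For non-real $\xi$, we take $R_N^{(P1)}=R_N(x)$ with
\[
x=1-\omega=\frac{-\e^{-\xi}}{2\sinh\xi}=\frac{1}{1-\e^{2\xi}}.
\]
Here $\Re x\ge0$ if and only if $\Re(\e^{2\xi})\le1$, and $|x/\Im x|=|1-\e^{-2\xi}||\csc(2\Im\xi)|$. So Lemma \ref{lemma} gives the stated bound.

Finally, let $\xi$ tend to a positive real value from above and from below. By \eqref{PG}, $R_N(1-\omega)$ has a limit from each side. We define $R_N^{(P1)}$ as the mean of these limits and average the two forms of \eqref{PG}. The mean of $\pm\im\e^{\mp\pi\im\mu}$ is $\sin(\pi\mu)$, as required. The cosecant is now infinite, and the bound with $1+\chi\!\left(N+\frac12\right)$ passes to both limits and to their mean. This proves Theorem \ref{thmP}.

\subsection*{A refinement for complex degree}
Substitute $t=v\tau$ in \eqref{remainder}. Then $T=4u(1-u)\tau$ does not depend on $v$, and the $v$-integral is
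\[
\int_0^\infty v^\nu\e^{-(1+\tau)v}\,\d v=\Gamma(\nu+1)(1+\tau)^{-\nu-1}.
\]
Its modulus is $\kappa=|\Gamma(\nu+1)|/\Gamma(\Re\nu+1)\le1$ times the integral of the modulus. Consequently, every bound in this paper that does not involve $\chi$ remains true when multiplied by $\kappa$. For fixed $\mu$ and $N$, we have $\kappa E_N=O\!\left(\left|\Gamma\!\left(\nu-N+\frac12\right)\right|\right)$ as $\nu\to\infty$ in $|\arg\nu|\le\frac\pi2-\delta$, $\delta>0$. The refined bounds therefore keep the correct order in this sector, with no restriction to bounded $\Im\nu$.

\section{Proof of Theorem \ref{thmF}}\label{SecProof2}

In \eqref{FG} we have $\Re x_\pm=\frac12$ and $2x_\pm=\e^{\pm\im(\zeta-\frac\pi2)}/\sin\zeta$, so that $\e^{\mp\im\alpha_0}(2x_\pm)^n=\e^{\mp\im\alpha_n}/\sin^n\zeta$. With $\rho_\pm=R_N(x_\pm)/(2x_\pm)^N$, equation \eqref{FG} gives the two expansions, with
\begin{equation}\label{FR}
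R_N^{(\mathsf{P})}\mp\im R_N^{(\mathsf{Q})}=\frac{\e^{\mp\im\alpha_N}\rho_\pm}{\sin^N\zeta}.
\end{equation}
By Lemma \ref{lemma}, $|\rho_\pm|\le E_N$. Adding and subtracting the two equations \eqref{FR} yields the bound $E_N\cosh(\Im\alpha_N)/\sin^N\zeta$. In terms of $U=\frac12(\rho_++\rho_-)$ and $V=\frac12(\rho_+-\rho_-)$, the same equations read
\[
R_N^{(\mathsf{P})}=\frac{U\cos\alpha_N-\im V\sin\alpha_N}{\sin^N\zeta},\qquad
R_N^{(\mathsf{Q})}=\frac{U\sin\alpha_N+\im V\cos\alpha_N}{\sin^N\zeta}.
\]
We have $|U|\le E_N$. If $N+1$ is admissible, Lemma \ref{lemma} also gives $|\rho_\pm-c_N|\le E_{N+1}/\sin\zeta$, and hence $|V|\le E_{N+1}/\sin\zeta$. The last two estimates of the theorem follow.

\end{document}
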